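\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Algebraic addition theorems on arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the maps that admit an algebraic addition theorem, on an arbitrary group, in any dimension and characteristic, and with no regularity hypothesis. Up to finite algebraic correspondence and negligible sets, such a map consists of a quasi-homomorphism to an algebraic group and a map that varies slowly under translations. We also treat addition theorems involving arbitrary auxiliary functions. We deduce explicit classifications for injective sequences and for measurable maps on Lie groups.
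\end{abstract}
\maketitle

\section{Introduction}

The starting point of this work is the classification of two-dimensional abelian locally Nash groups by E.\,Baro, J.\,de Vicente and M.\,Otero \cite{BDO}. Like its one-dimensional predecessor \cite{MS}, it rests on the answer to a question of Weierstrass: for which maps $f$ is $f(x+y)$ an algebraic function of $f(x)$ and $f(y)$? For meromorphic functions of one variable, Weierstrass showed that they are the algebraic functions of $x$, of $e^{cx}$ and of $\wp(x)$. P.\,Painlev\'e \cite{Pa} treated two variables. In general the meromorphic solutions are algebraic over abelian functions and their degenerations (see Y.\,Abe \cite{Ab}), that is, over exponential maps of commutative algebraic groups.

The question itself involves no analysis, and it makes sense for any map on any group. Removing regularity hypotheses from functional equations is the subject of the second part of Hilbert's fifth problem (see \cite{Ac}), and J.\,F.\,Ritt \cite{R1} studied Weierstrass's question for continuous real functions of one variable. Our purpose is to answer it with no regularity at all.

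Two new kinds of solution appear, already on $\Z$. The sequence $\lfloor\alpha k\rfloor$ admits an addition theorem, because $\lfloor\alpha(j+k)\rfloor-\lfloor\alpha j\rfloor-\lfloor\alpha k\rfloor$ is $0$ or $1$. The same holds for every \emph{quasi-homomorphism} to an algebraic group, meaning a map that is multiplicative up to a finite set of errors. Brooks's quasimorphisms on free groups \cite{Br} are examples. The sequence $u_k=\lfloor\log_2(1+|k|)\rfloor$ admits an addition theorem for a different reason: two of $u_j,u_k,u_{j+k}$ always differ by at most $1$. This sequence is \emph{slow}, in the sense that a single finite correspondence relates $u_k$ to $u_{j+k}$ for each $j$ and almost all $k$.

Our main result (Theorem\,\ref{main}) says that there is nothing else. \emph{A non-degenerate map from a group to $K^n$, with $K$ algebraically closed, admits an algebraic addition theorem if and only if it is, almost everywhere and up to finite correspondence, a pair formed by a quasi-homomorphism to an algebraic group and a slow map.} Here ``almost everywhere'' refers to any invariant ideal of sets, such as the finite, null or meagre ones. Non-degeneracy is the counterpart of the classical requirement that the coordinate functions be algebraically independent. We do not classify slow maps further, but we give a criterion for their absence.

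We also consider functions $u$ for which $u(xy)$ is algebraic over finitely many \emph{arbitrary} functions of $x$ and of $y$. The bilinear case is the equation of T.\,Levi-Civita \cite{LC}, whose solutions are the matrix coefficients of finite-dimensional representations. Ritt \cite{R2} studied the rational case for meromorphic functions of one variable. We prove that, for a maximal invariant ideal, the solutions are exactly the functions algebraic over a quasi-homomorphism and a slow map (Theorem\,\ref{general}).

The algebraic group will come from E.\,Hrushovski's group configuration theorem \cite{H1}. The idea of applying it to a group law that is algebraic only in the field-theoretic sense is due to Hrushovski and A.\,Pillay \cite{HP}. They showed in this way that Nash groups are locally isomorphic to real algebraic groups, and theirs is the closest earlier result. Here there is no topology, and the main task is to pass from one generic configuration to the whole group. The quasi-homomorphisms we obtain have central defect on a subgroup of finite index, which is the normal form found by K.\,Fujiwara and M.\,Kapovich \cite{FK}. Quasi-homomorphisms, with locally compact targets, also govern Hrushovski's description of approximate subgroups \cite{H2}.

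The paper is organised as follows. In \S\,\ref{Sstrict} we classify the maps whose addition theorem is finite-valued everywhere (Theorem\,\ref{strict}). In \S\,\ref{Stranslates} we attach such a map to any map whose translates are algebraic over it with bounded degree, and we split off the slow part (Proposition\,\ref{split}). The two main theorems are proved in \S\,\ref{Smain}. Finally, in \S\,\ref{Scons} we make the classification explicit for sequences (Corollary\,\ref{sequences}) and for measurable maps on Lie groups (Corollary\,\ref{Lie}). We also determine which finitely generated groups carry a non-trivial finite-valued addition theorem (Corollary\,\ref{fg}).

\section{Preliminaries}

Throughout, $\Gamma$ is a group and $K$ is an algebraically closed field of any characteristic. Constructible sets and algebraic groups are defined over $K$ and identified with their $K$-points. Algebraic groups need not be linear or connected. Cutting them into affine pieces, we may regard them as constructible subsets of affine spaces.

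\begin{definition}
Let $f:A\to X$ and $g:A\to Y$ be maps to constructible sets. We say that $g$ is \emph{algebraic over} $f$ if all pairs $(f(x),g(x))$ lie in one constructible set $C\subseteq X\times Y$ with finite fibres over $X$. If $C$ can be taken to be a \emph{finite correspondence}, that is, to have finite fibres over both $X$ and $Y$, then $f$ and $g$ are \emph{equivalent}.
\end{definition}

\begin{definition}
A \emph{quasi-homomorphism} is a map $\phi:\Gamma\to G$ to an algebraic group whose \emph{defect} $D=\{\phi(y)^{-1}\phi(x)^{-1}\phi(xy):x,y\in\Gamma\}$ is finite. It is \emph{central} if $D\subseteq Z(G)$. A \emph{quasimorphism} is a map $\Gamma\to\Z$ with finite defect.
\end{definition}

\begin{remark}\label{induce}
A central quasi-homomorphism $\phi:\Gamma_0\to G$ on a subgroup of finite index induces a quasi-homomorphism on $\Gamma$. Let $T\ni1$ be a left transversal and write $xt=(x\cdot t)\,c(x,t)$, with $x\cdot t\in T$ and $c(x,t)\in\Gamma_0$. Since $c(xy,t)=c(x,y\cdot t)\,c(y,t)$, the map
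\[
\Phi:\Gamma\to\Sym(T)\ltimes G^T,\qquad \Phi(x)=\big(t\mapsto x\cdot t,\ (\phi(c(x,t)))_{t\in T}\big)
\]
has defect contained in $D^T$.
\end{remark}

The following is standard: see \cite{DS} for the bounds. Part (3) is elimination of imaginaries for algebraically closed fields.

\begin{fact}\label{families}
Let $(X_c)_{c\in S}$ be a constructible family of subsets of $K^n$.

\emph{(1)} The closures $\overline{X_c}$ form a constructible family. The conditions that $X_c$ has dimension $d$, and that it is closed of pure dimension $d$, are constructible.

\emph{(2)} The unions of irreducible components of the sets $\overline{X_c}$ all belong to one constructible family.

\emph{(3)} The family can be reparametrised so that distinct parameters give distinct sets.
\end{fact}

An \emph{invariant ideal} $\I$ is a non-empty family of subsets of $\Gamma$ that is closed under subsets, finite unions and left translations, and does not contain $\Gamma$. Its members are called \emph{negligible}. The expressions \emph{almost all} (a.a.) and \emph{almost everywhere} (a.e.) refer to a fixed such ideal.

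\begin{definition}
A map $f:\Gamma\to K^n$ is \emph{non-degenerate} if $Q(f(y))\neq0$ for a.a.\ $y$, for each non-zero polynomial $Q$. The \emph{essential closure} of a map $F:\Gamma\to K^r$ is the smallest Zariski closed set containing $F(y)$ for a.a.\ $y$. A map $s:\Gamma\to K^r$ is \emph{slow} if there is a finite correspondence $C$ such that, for every $a\in\Gamma$, we have $(s(y),s(ay))\in C$ for a.a.\ $y$.
\end{definition}

Essential closures exist by Noetherianity. Note that $f$ is non-degenerate for some invariant ideal as soon as $\Gamma$ is not covered by finitely many left translates of the preimage of a hypersurface.

\begin{lemma}\label{closure}
Let $f:\Gamma\to K^n$ be non-degenerate, let $g:\Gamma\to K^r$, and let $W$ be the essential closure of $(f,g)$. Then every irreducible component of $W$ dominates $K^n$. If $(f,g)$ lies a.e.\ in a constructible set $X$ of dimension at most $n$, then $W$ is a union of $n$-dimensional components of $\overline X$, and $g$ is a.e.\ algebraic over $f$.
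\end{lemma}
\begin{proof}
A component that does not dominate $K^n$ has negligible preimage, so it could be deleted. Thus all components have dimension at least $n$, and $W\subseteq\overline X$. The points of $K^n$ over which $X$ has an infinite fibre lie in a hypersurface, which $f$ avoids a.e.
\end{proof}

We will use a sufficiently saturated and homogeneous elementary extension $(\Gamma^*,K^*)$ of the structure $(\Gamma,K)$ in which all relations and functions are named. A \emph{model} is a small elementary substructure $N$, and $K_N$ is its field. Sets of parameters are small.

Algebraic notions refer to the pure field $K^*$ and are taken over $K$. Thus $\acl(\xi)$ is the algebraic closure of $K(\xi)$, and $\td(\xi/A)$ is the transcendence degree of $\xi$ over $K(A)$. Independence means algebraic independence, and we write $\xi\sim\eta$ if $\acl(\xi)=\acl(\eta)$.

A condition is \emph{open} (resp.\ \emph{closed}) if it is a disjunction (resp.\ conjunction) of a small set of formulas. Projections of closed conditions are closed. If a closed condition implies an open one, then finitely many formulas suffice on each side. The condition $\xi\sim\eta$ is open, since it says that $(\xi,\eta)\in C^*$ for some finite correspondence $C$. The same goes for $\eta\in\acl(\xi)$. In particular, two maps on $\Gamma$ are equivalent if and only if their values at each point of $\Gamma^*$ are interalgebraic.

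A \emph{negligible family} is a family $(Z_c)$ of negligible sets indexed by some $\Gamma^i\times K^j$. We call $y\in\Gamma^*$ \emph{typical over} $A$ if $y\notin Z^*_c$ for all negligible families and all tuples $c$ from $A$. This is a closed condition, and it is the same as being typical over the model generated by $A$.

\begin{lemma}\label{typical}
Typical elements exist over every model. Let $y$ be typical over $N$.

\emph{(1)} If $a\in N$, then $ay$ is typical over $N$.

\emph{(2)} If $f:\Gamma\to K^n$ is non-degenerate, then $\td(f(y)/K_N)=n$.

\emph{(3)} Every model containing $N$ has a conjugate over $N$ over which $y$ is typical.
\end{lemma}
\begin{proof}
Negligible families are closed under finite unions and translations, which gives existence and (1). For (2), use the family of zero sets of $Q\circ f$, with $Q\neq0$ of a given degree. If (3) failed for $N'$, some formula over $N$ satisfied by $y$ would imply $y\in Z^*_c$ for a negligible family and some $c\in N'$. By elementarity we could take $c\in N$, a contradiction.
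\end{proof}

We will need the group configuration theorem in the following form.

\begin{fact}[{Hrushovski; see \cite[Ch.\,5, \S\,4]{Pi}}]\label{GC}
Let $\xi_{ij}$, $0\le i<j\le3$, be tuples from $K^*$, each of transcendence degree $m$ and of total transcendence degree $3m$. Suppose that, for $i<j<k$, each of $\xi_{ij},\xi_{jk},\xi_{ik}$ is algebraic over the other two. Then there are a connected algebraic group $G$ of dimension $m$ and independent generic points $g_1,g_2,g_3\in G^*$ such that $\xi_{ij}\sim g_{i+1}\cdots g_j$.
\end{fact}
\begin{proof}
The usual statement differs from this one in two respects. First, $g_3$ is a generic point of a homogeneous space of $G$. That space has dimension $m$, so stabilisers are finite and we may lift $g_3$ to $G$. Secondly, the conclusion holds over $K(t)$, for a finite tuple $t$ independent from $\xi=(\xi_{ij})$. Spread out $G$ and the six finite correspondences over an open subset of the locus of $t$. The existence of $g_1,g_2,g_3$ related to $\xi$ by these correspondences is a constructible condition on the parameter, defined over $K(\xi)$. It holds generically, and hence at some $K$-point.
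\end{proof}

An \emph{isogeny} between connected algebraic groups $G$ and $G'$ will mean a connected closed subgroup $H\le G\times G'$ that projects onto both factors with finite kernel. The next lemma is the standard stabiliser argument.

\begin{lemma}\label{isogeny}
Let $(g,h)$ and $(g',h')$ be generic points of $G^2$ and $G'^2$, where $G$ and $G'$ are connected. Suppose that $g\sim g'$, $h\sim h'$ and $gh\sim g'h'$. Then there are an isogeny $H$ and $u,v\in G'$ such that $(g,ug')$ and $(h,h'v)$ belong to $H^*$.
\end{lemma}
\begin{proof}
The loci $A,B,C\subseteq G\times G'$ of $(g,g')$, $(h,h')$ and $(gh,g'h')$ are irreducible of dimension $\dim G=\dim G'$. By independence $AB\subseteq C$. Hence $aB=C=Ab$ for $a\in A$ and $b\in B$. The closed set $H:=a^{-1}A=Bb^{-1}$ satisfies $HH\subseteq a^{-1}Cb^{-1}=H$, so it is a subgroup. It dominates both factors, so it is an isogeny. We may therefore choose $a=(1,u^{-1})$ and $b=(1,v^{-1})$.
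\end{proof}

\section{Strict addition theorems}\label{Sstrict}

No ideal is involved in this section.

\begin{definition}
A map $e:\Gamma\to K^r$ is \emph{strict} if $e(xy)$ is algebraic over $(e(x),e(y))$ on all of $\Gamma^2$, and $e(x^{-1})$ is algebraic over $e(x)$ on all of $\Gamma$. Its \emph{rank} is $\dim\overline{e(\Gamma)}$.
\end{definition}

\begin{theorem}\label{strict}
$(I)$ A map is strict if and only if it is equivalent to a quasi-homomorphism.

$(II)$ Let $e$ be strict of rank $m$. On some normal subgroup $\Gamma_0$ of finite index, $e$ is equivalent to a central quasi-homomorphism with Zariski dense image in a connected algebraic group of dimension $m$.
\end{theorem}

Quasi-homomorphisms are clearly strict. For the converse, we first obtain a group $G$ from a single configuration. We then attach to each sufficiently generic element of $\Gamma^*$ a point of the coset space $G^*/G$, and show that left multiplication induces an action of all of $\Gamma^*$ on this space. Finally, compactness reduces the ambiguity by $G$ to a finite central defect.

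Fix a strict map $e$ of rank $m$. We say that $y\in\Gamma^*$ is \emph{wide over} $A$ if $\td(e(y)/A)=m$, where each element $a\in A$ that belongs to $\Gamma^*$ stands for $e(a)$. In that case $e(y)$ is independent from $A$. We will use the following properties without further mention.
\begin{itemize}
\item Wide elements exist over any $A$, because a Zariski dense set of $K$-points remains dense over $K^*$.
\item If $y$ is wide over $A$ and $a\in A$, then so are $ay$, $ya$ and $y^{-1}$.
\item If $x$ is wide over $A$ and $y$ is wide over $A,x$, then $x$ is wide over $A,y$.
\item ``$y$ is wide over $A,\xi$'' is a closed condition on $(y,\xi)$. Indeed, for some choice $\eta$ of $m$ coordinates of $e(y)$, it says that $P(\xi,\eta)=0$ implies $P(\xi,\cdot)\equiv0$, for all polynomials $P$ over $K(A)$.
\end{itemize}

If $a,b,y$ are wide and independent, then Fact\,\ref{GC} applies to the values of $e$ at $a,b,y,ab,by,aby$. Apply it once and fix the resulting group $G$. A \emph{triangle} is a tuple $(a,b;g,h)$, with $a,b$ wide and independent and $g,h\in G^*$, such that
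\[
e(a)\sim g,\qquad e(b)\sim h,\qquad e(ab)\sim gh.
\]
By the choice of $G$, triangles exist. Let $\Omega=G^*/G$ be the set of left cosets.

\begin{lemma}\label{chart}
Let $\tau=(a,b;g,h)$ be a triangle and let $y$ be wide over $a,b$. Then
\[
\Psi_\tau(y):=\{w\in G^*:\ w\sim e(y),\ hw\sim e(by)\}
\]
is a point of $\Omega$, and its elements satisfy $ghw\sim e(aby)$.
\end{lemma}
\begin{proof}
Fact\,\ref{GC}, applied to $a,b,y$, gives a group $G'$ and generic points $g',h',w'$. Let $H,u,v$ be given by Lemma\,\ref{isogeny}, and choose $w\in G^*$ with $(w,v^{-1}w')\in H^*$. Then $(hw,h'w')$ and $(ghw,ug'h'w')$ lie in $H^*$. Hence $w$ has the three required properties, and so does each element of $wG$.

Let $w_1\in\Psi_\tau(y)$, and apply Lemma\,\ref{isogeny} to $(h,w)$ and $(h,w_1)$. We obtain $(h,u_1h),(w,w_1v_1)\in H_1^*$. Since $h$ is generic, the subgroup $H_1$ is the graph of $x\mapsto u_1x$. Thus $u_1=1$ and $w=w_1v_1$.
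\end{proof}

The lemma has the following consequence. Let $x$ be wide over $a,b$ and let $w\in\Psi_\tau(x)$. Then $\tau'=(b,x;h,w)$ is a triangle. If $y$ is wide over $a,b,x$, then $(x,y;w,\chi)$ is a triangle for each $\chi\in\Psi_{\tau'}(y)$, and
\begin{equation}\label{chain}
\Psi_\tau(xy)=w\,\Psi_{\tau'}(y).
\end{equation}

Each $g\in G^*$ acts on $\Omega$ by a left translation $L_g$. Each isogeny $H\le G\times G$ also acts on $\Omega$, by $H(wG)=w'G$ for $(w,w')\in H^*$. This is a well-defined permutation, because $H$ projects onto $G$ and its finite kernels consist of $K$-points. We have $HL_g=L_{g'}H$ for $(g,g')\in H^*$. The composite of two isogenies acts as the identity component of the composite relation, which is again an isogeny. Therefore the permutations $L_gH$ form a group $\B$, in which the translations form a normal subgroup.

Note that $L_g=\id$ exactly when $g\in Z(G)$. Indeed, $L_g=\id$ means that all $G^*$-conjugates of $g$ are $K$-points, and conjugacy classes are irreducible.

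\begin{lemma}\label{compare}
Let $\tau_1,\tau_2$ be triangles and let $A$ be the set of their entries. There is an isogeny $H$ such that $\Psi_{\tau_2}(x)=H\Psi_{\tau_1}(x)$ for every $x$ wide over $A$.
\end{lemma}
\begin{proof}
Take $w_i\in\Psi_{\tau_i}(x)$, and let $H(x)\le G\times G$ be the left stabiliser of the locus of $(w_1,w_2)$. Changing the $w_i$ translates this locus on the right, so $H(x)$ depends only on $x$.

Let $y$ be wide over $A,x$. By \eqref{chain} there are triangles $(x,y;w_i,\chi_i)$ with $w_i\chi_i\in\Psi_{\tau_i}(xy)$. Lemma\,\ref{isogeny} gives $(w_1,uw_2),(\chi_1,\chi_2v)\in H'^*$. For $H=(1,u)^{-1}H'(1,u)$ we get
\[
(w_1,w_2u)\in H^*,\qquad (w_1\chi_1,w_2\chi_2vu)\in H^*.
\]
Thus $\Psi_{\tau_2}(x)=H\Psi_{\tau_1}(x)$. By dimension, the loci of $(w_1,w_2)$ and $(w_1\chi_1,w_2\chi_2)$ are right cosets of $H$, so $H(x)=H=H(xy)$.

Finally, given $x$ and $x'$ wide over $A$, take $z$ wide over $A,x,x'$. Using $y=x^{-1}z$, and similarly for $x'$, we find $H(x)=H(z)=H(x')$.
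\end{proof}

Fix a triangle $\tau$, let $A_0$ be the set of its entries, and write $\Psi=\Psi_\tau$.

\begin{lemma}\label{action}
For every $a\in\Gamma^*$ there is a unique $\mu(a)\in\B$ such that
\[
\Psi(ay)=\mu(a)\Psi(y)\quad\text{for all $y$ wide over $A_0,a$.}
\]
The map $\mu:\Gamma^*\to\B$ is a homomorphism. If $\mu(a)=L_g$, then $g\sim e(a)$.
\end{lemma}
\begin{proof}
We begin with a strong form of uniqueness.

\medskip
\noindent\emph{Claim. If $L_gH$ fixes $\Psi(y)$ for some $y$ wide over $A_0,g$, then $L_gH=\id$.}

\smallskip
\noindent\emph{Proof of the claim.} Any $w\in\Psi(y)$ is generic in $G$ over $g$. By hypothesis $(w,g^{-1}wd)\in H^*$ for some $d\in G$. By genericity this holds for all $w\in G^*$, with the same $d$. Hence $L_gH(wG)=wdG=wG$ for all $w$.\hfill$\Box$

\medskip
So two elements of $\B$ are equal if, for some $A\supseteq A_0$, they agree at $\Psi(y)$ for all $y$ wide over $A$.

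If $a$ is wide over $A_0$, then $\mu(a)$ exists by \eqref{chain} and Lemma\,\ref{compare}. For arbitrary $a$, take $x$ wide over $A_0,a$. Then $\mu(ax^{-1})\mu(x)$ has the required property for all $y$ wide over $A_0,a,x$. By uniqueness it does not depend on $x$. Given $y$ wide over $A_0,a$, we may choose $x$ wide over $A_0,a,y$, so the property holds for this $y$ too. Uniqueness also shows that $\mu$ is a homomorphism.

Suppose $\mu(a)=L_g$. Take $y$ wide over $A_0,a,g$ and $w\in\Psi(y)$. Since $w\sim e(y)$ and $gw\sim e(ay)$, we have
\[
\acl(g,e(y))=\acl(e(ay),e(y))=\acl(e(a),e(y)).
\]
As $e(y)$ is independent from $(g,e(a))$, it follows that $g\sim e(a)$.
\end{proof}

\begin{proof}[Proof of Theorem\,\ref{strict}]
For an isogeny $H$, let $R_H=\{(a,g):\mu(a)=L_gH\}$. By uniqueness, $(a,g)\notin R_H$ if and only if there is $y$ wide over $A_0,a,g$ with $\Psi(ay)\neq L_gH\Psi(y)$. For wide $y$, membership in $\Psi(y)$ is given by an open condition, and hence so is the equality $\Psi(ay)=L_gH\Psi(y)$. Thus the complement of $R_H$ is the projection of a closed condition, and $R_H$ is open.

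Let $H$ range over the diagonal and the isogenies that do not act as translations. The projections of the sets $R_H$ cover $\Gamma^*$, so the projections of finitely many definable subsets of them already do. It follows that the normal subgroup $\Lambda=\{a:\mu(a)\text{ is a translation}\}$ has finite index. Moreover, there is a definable set $S\subseteq\{(a,g):\mu(a)=L_g\}$ that projects onto $\Lambda$. The set
\[
\{h^{-1}g^{-1}l:\ (a,g),(b,h),(ab,l)\in S\}
\]
is definable and contained in the small set $Z(G)$, so it is finite. By Lemma\,\ref{action} and compactness, there is a finite correspondence $C$ over $K$ with $(e(a),g)\in C^*$ for all $(a,g)\in S$.

Let $\Gamma_0=\Lambda\cap\Gamma$. For $a\in\Gamma_0$ choose $\phi(a)$ with $(a,\phi(a))\in S$. It is algebraic over $e(a)\in K^r$, so $\phi(a)\in G$. Hence $\phi$ is a central quasi-homomorphism equivalent to $e|_{\Gamma_0}$. Since $\Gamma_0$ has finite index and $e$ is strict, $e|_{\Gamma_0}$ has rank $m$. So $\phi(\Gamma_0)$ is dense in $G$, and $(II)$ is proved.

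For $(I)$, let $\Phi$ be as in Remark\,\ref{induce}. Each $c(x,t)$ has the form $t'^{-1}xt$ with $t,t'\in T$, so $x\mapsto\phi(c(x,t))$ is equivalent to $e$. Therefore $\Phi$ is equivalent to $e$.
\end{proof}

\section{Maps with bounded translates}\label{Stranslates}

An ordinary addition theorem may be vacuous at some pairs, and it need not allow us to recover $f(x)$ from $f(y)$ and $f(xy)$. We get around both problems by replacing the value $f(a)$ with the correspondence induced by translation by $a$.

\begin{definition}
Let $f:\Gamma\to K^n$ be non-degenerate. For $a\in\Gamma$, let $W_a\subseteq K^{2n}$ be the essential closure of $y\mapsto(f(y),f(ay))$. We say that $f$ has \emph{bounded translates} if all $W_a$ have dimension $n$ and belong to one constructible family.
\end{definition}

By invariance of the ideal, $W_{a^{-1}}$ is the transpose of $W_a$. Let $W_a^\circ$ be the union of the finite fibres of $W_a$ over the first factor. If $W_a$ and $W_b$ have dimension $n$, then $(f(y),f(aby))$ lies for a.a.\ $y$ in the composite relation $W_a^\circ\circ W_b^\circ$, whose dimension is at most $n$. By Lemma\,\ref{closure},
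\begin{equation}\label{comp}
W_{ab}\text{ is a union of $n$-dimensional components of }\overline{W_a^\circ\circ W_b^\circ}.
\end{equation}

Suppose that $f$ has bounded translates. By Fact\,\ref{families}, we may assume that the family is parametrised injectively and consists of closed sets of pure dimension $n$. Let $e(a)$ be the parameter of $W_a$. We call $e$ the \emph{code} of $f$. Condition \eqref{comp} is constructible in $(e(a),e(b),e(ab))$ and leaves finitely many possibilities for $e(ab)$. Likewise $e(a)$ determines $e(a^{-1})$ constructibly. Thus \emph{the code is strict}.

\begin{proposition}\label{split}
Let $f:\Gamma\to K^n$ have bounded translates, with code $e$. Then there is a slow map $s$ such that $(e,f)$ and $(e,s)$ are a.e.\ equivalent.
\end{proposition}
\begin{proof}
Let $m$ be the rank of $e$. For $y\in\Gamma^*$ put $F(y)=\acl(e(y),f(y))$, a field of transcendence degree at most $m+n$. Let $y$ be typical over a model $N$ and let $a\in N$. Then $(f(y),f(ay))$ lies in the $n$-dimensional set with parameter $e(a)$, and $\td(f(y)/e(a))=n$. Since $e$ is strict, we get
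\begin{equation}\label{step}
F(ay)\subseteq\acl(F(y),e(a)).
\end{equation}
Define
\[
\Sigma_N(y)=\bigcap_{b\in N}F(by).
\]
Clearly $\Sigma_N(ay)=\Sigma_N(y)$ for $a\in N$. The map $s$ will be a choice of generators of this field.

Put $p=m+n+1$. We will use the following observation twice. If $c_1,\dots,c_p$ are wide and independent over a set $A$, then one of them is wide over $A,F(y)$. Indeed, the $e(c_i)$ have total transcendence degree at least $pm-(m+n)>p(m-1)$ over $A,F(y)$.

\medskip
\noindent\emph{Claim $(1)$. If $y$ is typical over $N$, then $F(y)=\acl(\Sigma_N(y),e(y))$.}

\smallskip
\noindent\emph{Proof of Claim $(1)$.} Write $\Sigma=\Sigma_N(y)$ and $E=\acl(K_N,F(y))$. By \eqref{step}, $F(by)\subseteq E$ for all $b\in N$. By Lemma\,\ref{typical}(3) and the observation, there is a model $N'\supseteq N$ over which $y$ is typical and which contains an element $c$ wide over $E$.

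Let $\xi=(e(cy),f(cy))$. Since $cy$ is wide over $E$, we have $\td(\xi/E)\ge m$. For $b\in N$, \eqref{step} applied to $by$ and $cb^{-1}\in N'$ gives $\td(\xi/F(by))\le m$. Hence the locus of $\xi$ over $E$ has dimension $m$ and is defined over each $F(by)$. Its field of definition is therefore contained in $\Sigma$. So $\td(\xi/\Sigma)=m$, which means that $f(cy)\in\acl(\Sigma,e(cy))$. By \eqref{step} again,
\[
f(y)\in\acl(F(cy),e(c))\subseteq\acl(\Sigma,e(y),e(c)).
\]
As $e(c)$ is independent from $E$, we can omit it.\hfill$\Box$

\medskip
Fix a model $M$ containing independent wide elements $a_1,\dots,a_p$, and put $a_0=1$. Consider the following open condition on $y\in\Gamma^*$ and $\sigma\in(K^*)^{m+n}$:
\begin{equation}\label{open}
(e(a_iy),f(a_iy))\sim(e(a_iy),\sigma)\quad\text{for }i=0,\dots,p.
\end{equation}

\noindent\emph{Claim $(2)$. If $y$ is typical over $N\supseteq M$, then \eqref{open} holds if and only if $\acl(\sigma)=\Sigma_N(y)$.}

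\smallskip
\noindent\emph{Proof of Claim $(2)$.} Write $\Sigma=\Sigma_N(y)$. By Claim (1), $F(a_iy)=\acl(\Sigma,e(a_iy))$ for all $i$, which gives the implication from right to left. For the converse, choose $i\geq 1$ with $a_i$ wide over $F(y)$. Then $e(a_iy)$ is independent from $F(y)$. So $F(a_iy)$ and $F(y)$ are independent over $\Sigma$, and their intersection is $\Sigma$. Thus \eqref{open} implies $\acl(\sigma)\subseteq\Sigma$. It also implies $\Sigma\subseteq\acl(\sigma,e(a_iy))$, and here $e(a_iy)$ can be omitted because it is independent from $\Sigma$.\hfill$\Box$

\medskip
By Claim (2), each $y$ typical over $M$ satisfies \eqref{open} for some $\sigma$. By compactness, one formula implying \eqref{open} suffices for all such $y$. Our structure has Skolem functions, so there is a definable function $s_c$, with parameters $c\in M$, such that $(y,s_c(y))$ satisfies \eqref{open} for all these $y$.

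Let $b\in\Gamma^*$ and let $y$ be typical over $M,b$. Claim (2), applied to the model generated by $M$ and $b$, gives $s_c(by)\sim s_c(y)$. We now apply compactness to the pairs $(b,y)$. After enlarging $c$, there are finite correspondences $C,C'$ and a negligible family $Z$ such that, for all $b\in\Gamma^*$ and $y\notin Z^*_{c,b}$,
\[
(s_c(y),s_c(by))\in C^*,\qquad\big((e(y),f(y)),(e(y),s_c(y))\big)\in C'^*.
\]
This is a first-order statement about $c$, so it holds for some tuple $c_0$ from $(\Gamma,K)$. The map $s=s_{c_0}$ is as required.
\end{proof}

\section{The general case}\label{Smain}

We can now prove the main results. We first give Weierstrass's definition in our setting.

\begin{definition}
A non-degenerate map $f=(f_1,\dots,f_n):\Gamma\to K^n$ admits an \emph{algebraic addition theorem} (AAT) if there are non-zero polynomials $P_1,\dots,P_n$ such that, for a.a.\ $x$, the equations
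\[
P_i(f(x),f(y),f_i(xy))=0,\qquad i=1,\dots,n,
\]
hold for a.a.\ $y$.
\end{definition}

\begin{theorem}\label{main}
Let $\Gamma$ be a group with an invariant ideal, and let $f:\Gamma\to K^n$ be non-degenerate.

$(I)$ The map $f$ admits an AAT if and only if it is a.e.\ equivalent to a pair $(\phi,s)$, where $\phi$ is a quasi-homomorphism to an algebraic group and $s$ is slow.

$(II)$ Suppose that $f$ admits an AAT. Suppose also that no non-zero polynomial $Q$ satisfies $Q(f(y),f(ay))=0$ for every $a$ and a.a.\ $y$. Then $f$ is a.e.\ equivalent to a quasi-homomorphism of rank $n$.
\end{theorem}
\begin{proof}
$(I)$ Suppose that $f$ admits an AAT. For $\xi\in K^n$ let
\[
X_\xi=\{(\eta,\zeta)\in K^{2n}:\ P_i(\xi,\eta,\zeta_i)=0\text{ and }P_i(\xi,\eta,\cdot)\not\equiv0\text{ for all }i\}.
\]
These sets form a constructible family and have dimension at most $n$. By non-degeneracy there is a negligible set $Z$ such that, for $x\notin Z$, we have $(f(y),f(xy))\in X_{f(x)}$ for a.a.\ $y$. By Lemma\,\ref{closure},
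\begin{equation}\label{good}
W_x\text{ is a union of $n$-dimensional components of }\overline{X_{f(x)}}\quad(x\notin Z).
\end{equation}
Given any $a\in\Gamma$, choose $x\notin Z\cup a^{-1}Z$ and write $a=(ax)x^{-1}$. Since $W_{x^{-1}}$ is the transpose of $W_x$, it follows from \eqref{comp}, \eqref{good} and Fact\,\ref{families} that $f$ has bounded translates.

By \eqref{good}, the code $e$ is a.e.\ algebraic over $f$. Proposition\,\ref{split} then shows that $f$ is a.e.\ equivalent to $(e,s)$ with $s$ slow. By Theorem\,\ref{strict}, $e$ is equivalent to a quasi-homomorphism.

Conversely, let $f$ be a.e.\ equivalent to $(\phi,s)$. For a.a.\ $x$ and then a.a.\ $y$, each of the tuples
\[
f(xy),\quad(\phi(xy),s(xy)),\quad(\phi(x),\phi(y),s(y)),\quad(f(x),f(y))
\]
is algebraic over the next, through constructible sets that do not depend on $x$. So $(f(x),f(y),f_i(xy))$ lies in a fixed set of dimension at most $2n$, which gives $P_i$.

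$(II)$ Let $m$ be the rank of $e$. The union of the sets $W_a$ is contained in a constructible set of dimension at most $m+n$. So the hypothesis gives $m\ge n$.

Let $y$ be typical. By Lemma\,\ref{typical}(3), it is typical over a model containing a wide element $a$. Then $e(a^{-1}y)\in\acl(f(a^{-1}y))$ is independent from $e(a)$. Hence $a$ is wide over $a^{-1}y$, and so $y$ is wide. Since $e(y)\in\acl(f(y))$, we conclude that $m=n$ and $e(y)\sim f(y)$. By compactness, $e$ and $f$ are a.e.\ equivalent.
\end{proof}

Next we allow arbitrary auxiliary functions, and we drop non-degeneracy.

\begin{definition}
A function $u:\Gamma\to K$ admits a \emph{generalised addition theorem} if there are maps $g,h:\Gamma\to K^r$ and a constructible set $C\subseteq K^{2r}\times K$, with finite fibres over $K^{2r}$, such that $(g(x),h(y),u(xy))\in C$ for every $x$ and a.a.\ $y$.
\end{definition}

This property is preserved when the ideal is enlarged. By Zorn's lemma, every invariant ideal is contained in a maximal one.

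\begin{theorem}\label{general}
Suppose that the invariant ideal $\I$ is maximal. A function $u:\Gamma\to K$ admits a generalised addition theorem if and only if it is a.e.\ algebraic over a pair $(\phi,s)$, where $\phi$ is a quasi-homomorphism to an algebraic group and $s$ is slow.
\end{theorem}
\begin{proof}
From right to left, take $g=\phi$ and $h=(\phi,s)$. For the other implication, by Proposition\,\ref{split} and Theorem\,\ref{strict} it is enough to find a map $f$ with bounded translates over which $u$ is a.e.\ algebraic.

Maximality will be used as follows. If $A\subseteq\Gamma$ is not negligible, then finitely many of its left translates cover a.a.\ of $\Gamma$. So there is a map $b:\Gamma\to\Gamma$ with finite image such that $b(y)y\in A$ for a.a.\ $y$. We call $b$ a \emph{return map} to $A$.

\medskip
\noindent\emph{Claim. We may assume that $h$ is a non-degenerate map to some $K^d$.}

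\smallskip
\noindent\emph{Proof of the claim.} Choose a non-negligible set $A$ for which $Y=\overline{h(A)}$ is minimal. Then $Y$ is irreducible, and $A\cap h^{-1}(Y')$ is negligible for each proper closed subset $Y'$ of $Y$. Let $\pi:Y\to K^d$ be a finite surjective morphism and let $b$ be a return map to $A$. The map $h'(y)=\pi(h(b(y)y))$ is defined a.e.\ and is non-degenerate. Writing $xy=(x\beta^{-1})(\beta y)$ for the finitely many values $\beta$ of $b$, we see that $u$ admits a generalised addition theorem with the maps $g'(x)=(g(x\beta^{-1}))_\beta$ and $h'$.\hfill$\Box$

\medskip
For $\bar a\in\Gamma^k$ put $u_{\bar a}(y)=(u(a_1y),\dots,u(a_ky))$, and let $V_{\bar a}\subseteq K^d\times K^k$ be the essential closure of $(h,u_{\bar a})$. By Lemma\,\ref{closure} and Fact\,\ref{families}, $V_{\bar a}$ has pure dimension $d$, and for fixed $k$ these sets belong to one constructible family. Let $n\le d$ be the largest dimension of the projection of any $V_{\bar a}$ to $K^k$. Discarding coordinates, we find $\bar a\in\Gamma^n$ and a component $V$ of $V_{\bar a}$ that dominates $K^n$.

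The set $A=\{y:(h(y),u_{\bar a}(y))\in V\}$ is not negligible. A non-zero polynomial on $K^n$ cuts out a subset of $V$ of dimension less than $d$, whose preimage is negligible because $h$ is non-degenerate. Hence, if $b$ is a return map to $A$, then
\[
f(y)=u_{\bar a}(b(y)y)
\]
is non-degenerate.

Let $t$ be the number of values of $b$. For each $a\in\Gamma$ there are $t^2$ tuples $\bar c\in\Gamma^{2n}$ such that, for every $y$, the pair $(f(y),f(ay))$ is one of the $u_{\bar c}(y)$. So this pair lies a.e.\ in the union of the projections of the corresponding $V_{\bar c}$. These unions have dimension at most $n$ and belong to one constructible family. By Lemma\,\ref{closure} and Fact\,\ref{families}, $f$ has bounded translates. In the same way $(f,u)$ lies a.e.\ in a set of dimension at most $n$, so $u$ is a.e.\ algebraic over $f$.
\end{proof}

\section{Consequences for sequences and Lie groups}\label{Scons}

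Let $\phi:\Gamma\to G$ be a central quasi-homomorphism. Its defect generates a finitely generated central subgroup $\Delta$, and $\phi$ is a homomorphism modulo $\Delta$. A map to $\Delta$ with finite defect is given, up to the finite torsion subgroup, by finitely many quasimorphisms. Recall also that a quasimorphism $q$ on an abelian group is at bounded distance from the additive function $\lim_k q(kx)/k$. These remarks make the classification explicit in the classical cases.

\begin{corollary}\label{sequences}
Let $(u_k)_{k\in\Z}$ be a sequence in $K$ that takes each value at most a fixed number of times. The following are equivalent.

\emph{(1)} There is a non-zero polynomial $P$ with $P(u_j,u_k,u_{j+k})=0$ for all $j,k$.

\emph{(2)} The sequence is equivalent to
\[
k\mapsto\lfloor\alpha_1k\rfloor z_1+\dots+\lfloor\alpha_rk\rfloor z_r,
\]
where the $\alpha_i$ are real numbers and the $z_i$ are points of $\mathbb{G}_a$, of $\mathbb{G}_m$ or of an elliptic curve, the group being written additively.
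\end{corollary}
\begin{proof}
The maps in (2) have finite defect, so (2) implies (1). Assume (1), and let $\I$ be the ideal of finite sets. The sequence is non-degenerate and admits an AAT.

Suppose that $Q\neq0$ satisfies $Q(u_k,u_{k+a})=0$ for each $a$ and a.a.\ $k$. For any $l$ and all large $k$, the terms $u_{k+1},\dots,u_{k+l}$ are then roots of the non-zero polynomial $Q(u_k,\cdot)$. This is impossible for large $l$. So Theorem\,\ref{main}$(II)$ applies. The finitely many exceptional terms can be added to the correspondence, and hence $u$ is strict of rank one.

By Theorem\,\ref{strict}$(II)$, on some subgroup $N\Z$ the sequence is equivalent to a central quasi-homomorphism $\phi$ into a connected one-dimensional group. The map $j\mapsto\phi(Nj)-j\phi(N)$ takes values in $\Delta$ and has finite defect. So, up to a finite set, it has the form $\sum_i\lfloor\beta_ij\rfloor z_i$. Finally, by strictness, $k\mapsto u_k$ is equivalent to $k\mapsto u_{N\lfloor k/N\rfloor}$, and (2) follows.
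\end{proof}

Over $\C$, these sequences are thus algebraic functions of $F(\sum_ic_i\lfloor\alpha_ik\rfloor)$, where $F$ is one of the three functions $\id$, $\exp$ and $\wp$ of Weierstrass's theorem.

\begin{corollary}\label{Lie}
Let $\Gamma$ be a connected and simply connected Lie group, with the ideal of Haar null sets. Let $f:\Gamma\to\C^n$ be a measurable map admitting an AAT. Then $f$ is a.e.\ equivalent to
\[
x\mapsto\rho(x)\,z_1^{q_1(x)}\cdots z_r^{q_r(x)}.
\]
Here $\rho$ is a real analytic homomorphism to a connected complex algebraic group $G$ of dimension $n$, the $z_i$ lie in $Z(G)$, and the $q_i$ are locally bounded quasimorphisms. If $\Gamma=\R^d$, we can take $q_i=\lfloor\lambda_i\rfloor$ for linear forms $\lambda_i$.
\end{corollary}
\begin{proof}
Let $Q$ be a non-zero polynomial. For a.a.\ $y$, the set of $a$ with $Q(f(y),f(ay))=0$ is null. By Fubini's theorem, Theorem\,\ref{main}$(II)$ applies. The group $\Gamma$ is generated by divisible subgroups, so it has no proper subgroup of finite index. By Theorem\,\ref{strict}$(II)$, there are a central quasi-homomorphism $\phi:\Gamma\to G$ with dense image and a finite correspondence $C$ such that $(f,\phi)\in C$ a.e. Let $D$ be the defect of $\phi$. We do not know that $\phi$ is measurable, but we have the following.

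\medskip
\noindent\emph{Claim. There is a finite set $E\subseteq Z(G)$ such that $\phi(a)$ tends to $E$ as $a\to1$.}

\smallskip
\noindent\emph{Proof of the claim.} The closure $\overline C\subseteq\C^n\times G$ is finite, hence proper, over a dense Zariski open set $U\subseteq\C^n$. By Lusin's theorem there is a compact set $A$ of positive measure on which $f$ is continuous, $f\in U$ and $(f,\phi)\in C$. Choose $x_0\in A$ such that every neighbourhood $V$ of $x_0$ meets $A$ in positive measure. Let $B$ be the fibre of $\overline C$ over $f(x_0)$.

By the Steinhaus--Weil theorem, each $(A\cap V)(A\cap V)^{-1}$ is a neighbourhood of $1$. So, as $a\to1$, we can write $a=x'x^{-1}$ with $x,x'\in A$ tending to $x_0$. Then $\phi(a)\in\phi(x')\phi(x)^{-1}D^{-1}$ tends to the finite set $BB^{-1}D^{-1}$. Let $E$ be the set of its limit points.

For $b\in\Gamma$ we have $\phi(b)\phi(a)\phi(b)^{-1}\in\phi(bab^{-1})DD^{-1}$. Hence $\phi(b)E\phi(b)^{-1}\subseteq EDD^{-1}$. By density, each element of $E$ has a finite conjugacy class in the connected group $G$, so it is central.\hfill$\Box$

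\medskip
For $a$ near $1$ put $\rho(a)=\phi(a)\epsilon(a)^{-1}$, where $\epsilon(a)$ is the point of $E$ nearest to $\phi(a)$. Then $\rho(a)\to1$ as $a\to1$. The elements $\rho(b)^{-1}\rho(a)^{-1}\rho(ab)$ lie in a finite set and tend to $1$, so they equal $1$ for $a,b$ near $1$. Thus $\rho$ is a continuous local homomorphism, and it extends to an analytic homomorphism on $\Gamma$.

Let $\Delta$ be the group generated by $D\cup E$. Modulo $\Delta$, the maps $\phi$ and $\rho$ are homomorphisms that agree near $1$, and hence everywhere. So $\rho^{-1}\phi$ is a map to $\Delta$ with finite defect, and it takes finitely many values near $1$. This gives the $q_i$. On $\R^d$, locally bounded additive functions are linear, which proves the last assertion.
\end{proof}

\begin{remark}
Suppose that $f$ is a meromorphic map on $\C^n$. The tuple $(q_i)$ is constant on some non-null set, and there $f$ and $\rho$ are related by a finite correspondence. By analytic continuation the coordinates of $f$ are algebraic over the field $\rho^*\C(G)$. Since $\rho$ is locally an algebraic function of $f$, it is holomorphic. Its image is Zariski dense, so $G$ is commutative. We recover the classical theorem that such a map is algebraic over the exponential map of a commutative algebraic group. For $n=2$ these exponential maps give Painlev\'e's families, which are the ones used in \cite{BDO}.
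\end{remark}

We end with finitely generated groups, for which linear representations and quasimorphisms are the only sources of strict addition theorems.

\begin{corollary}\label{fg}
A finitely generated group $\Gamma$ admits a strict map to some $\C^r$ with infinite image if and only if some subgroup of finite index has an unbounded quasimorphism or a finite-dimensional complex representation with infinite image.
\end{corollary}
\begin{proof}
The condition is sufficient by Remark\,\ref{induce}. Conversely, let $\phi:\Gamma_0\to G$ be given by Theorem\,\ref{strict}$(II)$, so that $\dim G>0$. If $G$ is not commutative, then $\phi$ induces a homomorphism with dense image in the infinite group $G/Z(G)$, which is linear by Rosenlicht's theorem \cite{Ro}.

If $G$ is commutative, consider the homomorphism $\Gamma_0\to G/\Delta$. If its image is infinite, then $\Gamma_0$ maps onto $\Z$. Otherwise its kernel has finite index, and $\phi$ maps this kernel to an infinite subset of $\Delta$. In both cases we obtain an unbounded quasimorphism.
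\end{proof}

\end{document}
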